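\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diag}{{\rm diag}}
\newcommand{\row}{{\rm row}}
\newcommand{\cok}{{\rm cok}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\rM}{{\rm M}}
\newcommand{\rU}{{\rm U}}
\newcommand{\rV}{{\rm V}}
\newcommand{\rW}{{\rm W}}
\newcommand{\sFPM}{{\mathscr{M}_{\rm fp}}}
\newcommand{\sFGM}{{\mathscr{M}_{\rm fg}}}

\begin{document}

\title{Triangular presentations and Malcolmson semigroups}
\author{Claude}
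\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Hung and Li that, for every unital ring, the Malcolmson semigroups of matrices and of finitely presented modules have naturally isomorphic ordered Grothendieck groups. The proof uses a single lemma, which matches right exact sequences with block triangular matrices. We also give short proofs of the companion theorems on von Neumann regular rings and on finitely generated modules.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{S-introduction}

Sylvester rank functions originate in Malcolmson's work on homomorphisms from a unital ring $R$ to division rings \cite{Malcolmson80}. They have since been used to describe homomorphisms to simple Artinian rings \cite{Schofield} and to study $L^2$-invariants \cite{JZ19}. Such a function may be given as a rank of matrices or as a dimension of finitely presented modules, and Malcolmson showed that the two descriptions are equivalent through the formula $\rk(A)+\dim(R^m/R^nA)=m$ for $A\in M_{n,m}(R)$.

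Taking the Cuntz semigroup \cite{Cuntz78} as a model, Hung and Li \cite{HL} attached to $R$ two partially ordered abelian monoids $\rW_\rM(R)$ and $\rV_\rM(R)$, whose states are the matrix and the module rank functions respectively. Their main theorem \cite[Theorem 6.2]{HL} says that Malcolmson's formula defines an isomorphism between the ordered Grothendieck groups of these monoids. Later, Antoine, Ara, Bosa, Perera, and Vilalta compared $\rW_\rM(R)$ with their algebraic version of the Cuntz semigroup \cite[Section 3]{AABPV}. In a related direction, Herzog had used a calculus of matrix pairs to present the split Grothendieck group of finitely presented modules \cite{Herzog}, and Liu and Zhang recently applied matrix pairs to Sylvester rank functions \cite{LZ}.

The only proof of the Hung--Li theorem that we know is the original one. It has four main parts. First, the element $m[1]-[A]$ is shown to depend only on the module presented by $A$ \cite[Lemma 6.3]{HL}, by quoting Malcolmson's comparison lemma for two presentations of a module \cite[Lemma 2]{Malcolmson80}. Second, this element is shown to increase with the module \cite[Lemma 6.4]{HL}. The third and fourth parts construct two different exact sequences, to control the inverse map under right multiplication and under the removal of an off-diagonal block \cite[Lemma 6.5, Cases II and III]{HL}.

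In this work we prove the theorem in full (Theorem~\ref{T-main}) from one observation: right exact sequences of finitely presented modules and block triangular matrices can be translated into each other (Lemma~\ref{L-triangular}). The two directions of this translation give the second and fourth parts at once. The other two parts turn out to be degenerate cases, and need no construction of their own. Independence of the presentation is the case of an exact sequence whose third term is zero, so no comparison lemma is used. Right multiplication is the case of a triangular matrix with a zero diagonal block. The resulting proof quotes no earlier result.

The formulas for the isomorphism and its inverse are those of \cite{Malcolmson80, HL}. Triangular presentations of extensions are classical, as is the device of adjoining redundant generators and relations, which goes back to Tietze and Fitting. The two halves of Lemma~\ref{L-triangular} are also implicit in the proofs of \cite[Lemmas 6.4 and 6.5]{HL}, where our matrix $T$ appears with its blocks permuted. Our contribution is to isolate this lemma and to show that it suffices for the whole theorem.

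Hung and Li prove two further comparison theorems. For von Neumann regular $R$ the monoids $\rW_\rM(R)$ and $\rV_\rM(R)$ are themselves isomorphic, and for every $R$ the order on $\rV_\rM(R)$ does not change if finitely generated modules are admitted as intermediate steps. We give short direct proofs of both (Theorems~\ref{T-regular} and \ref{T-fg}), in place of \cite[Lemmas 6.8--6.11]{HL} and \cite[Lemmas 7.4--7.6]{HL} respectively. They are not needed for Theorem~\ref{T-main}.

Section~\ref{S-prelim} contains definitions and notation. The main theorem is proved in Section~\ref{S-main}. Regular rings are treated in Section~\ref{S-regular}, and finitely generated modules in Section~\ref{S-fg}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries} \label{S-prelim}

In this section we set up the objects to be compared. From now on $R$ is a unital ring and modules are left $R$-modules. Elements of $R^m$ are rows, and matrices act on them from the right.

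\subsection{Ordered Grothendieck groups} \label{SS-Grothendieck}

Let $(\rW, \preceq)$ be a partially ordered abelian monoid. We write $\cG(\rW)$ for its Grothendieck group and $[a]$ for the class of $a\in \rW$. The positive cone $\cG(\rW)_+$ consists of the differences $[a]-[b]$ with $b+c\preceq a+c$ for some $c\in \rW$. Since $c$ can be absorbed into $a$ and $b$, we have
$$\cG(\rW)_+=\{[a]-[b] \mid b\preceq a\}.$$
The resulting preorder $\preceq$ on $\cG(\rW)$ is antisymmetric. Indeed, if $b\preceq a$, $b'\preceq a'$, and $a+a'+c=b+b'+c$, then $b+a'+c$ lies between these two equal elements, whence $[a]=[b]$.

An additive order-preserving map from $\rW$ to a partially ordered abelian group $\cH$ induces a homomorphism $\cG(\rW)\rightarrow \cH$ which is {\it positive}, i.e. sends $\cG(\rW)_+$ into $\cH_+$.

\subsection{Malcolmson semigroups} \label{SS-Malcolmson}

Let $M(R)$ be the set of rectangular matrices over $R$, and $\sFPM(R)$ the class of finitely presented modules. The following relations come from \cite[Definitions 3.1 and 6.1]{HL}.

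\begin{definition} \label{D-Malcolmson}
On $M(R)$, the relation $\lesssim$ consists of the {\it product steps} and the {\it triangular steps}
$$XBY\lesssim B \qquad \mbox{and} \qquad \begin{bmatrix} C & 0\\ 0 & D \end{bmatrix}\lesssim \begin{bmatrix} C & E\\ 0 & D \end{bmatrix},$$
for all matrices of compatible sizes. On $\sFPM(R)$, the relation $\cM\lesssim \cN$ means that there is an exact sequence
$$\cN_1\rightarrow \cM\rightarrow \cN_2\rightarrow 0 \qquad \mbox{with } \cN\cong \cN_1\oplus \cN_2.$$
In either setting, $\preceq_\rM$ is the transitive closure of $\lesssim$, and $x\sim_\rM y$ means $x\preceq_\rM y\preceq_\rM x$. The two {\it Malcolmson semigroups} are
$$\rW_\rM(R)=M(R)/{\sim_\rM} \qquad \mbox{and} \qquad \rV_\rM(R)=\sFPM(R)/{\sim_\rM}.$$
\end{definition}

These are abelian monoids under $\diag(A, B)$ and $\cM\oplus \cN$, partially ordered by $\preceq_\rM$. For a matrix or module $x$, we write $\langle x\rangle$ for its class in the monoid and $[x]$ for its class in the Grothendieck group. Zero matrices and the zero module represent $0$, and the distinguished order-units are $\langle 1\rangle$ and $\langle R\rangle$. The choice $\cN_2=0$ shows that $\cM\lesssim \cN$ whenever $\cM$ is a quotient of $\cN$.

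A unital ring homomorphism $f: R\rightarrow S$ gives maps $A\mapsto f(A)$ and $\cM\mapsto S\otimes_R\cM$. Both preserve sums and $\lesssim$, the latter by right exactness of the tensor product. Naturality below refers to these maps.

\subsection{Presentation matrices} \label{SS-presentation}

For $A\in M_{n,m}(R)$ put
$$\row(A)=R^nA \qquad \mbox{and} \qquad \cok(A)=R^m/\row(A).$$
For matrices $A$ and $B$ with $m$ columns each, write $A\approx B$ if $\row(AP)=\row(B)$ for some invertible $P\in M_m(R)$. In this case $\cok(A)\cong \cok(B)$. Also $B=XAP$ and $A=X'BP^{-1}$ for some $X, X'\in M(R)$, so $A\sim_\rM B$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Grothendieck groups of the Malcolmson semigroups} \label{S-main}

In this section we prove the main theorem \cite[Theorem 6.2]{HL}.

\begin{theorem} \label{T-main}
For every unital ring $R$, the formulas
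$$\Phi([\cok(A)])=m[1]-[A], \qquad \Psi([A])=m[R]-[\cok(A)]$$
for $A\in M_{n,m}(R)$ define a natural isomorphism
$$\Phi: (\cG(\rV_\rM(R)), \cG(\rV_\rM(R))_+, [R])\rightarrow (\cG(\rW_\rM(R)), \cG(\rW_\rM(R))_+, [1])$$
and its inverse $\Psi$.
\end{theorem}

The proof uses only the following lemma. It matters that the presentations $A$ and $D$ in part (2) are arbitrary.

\begin{lemma} \label{L-triangular}
Let $D\in M_{k,l}(R)$.
\begin{enumerate}
\item Every matrix $T=\left[\begin{smallmatrix} C & E\\ 0 & D \end{smallmatrix}\right]$ gives an exact sequence
$$\cok(D)\rightarrow \cok(T)\rightarrow \cok(C)\rightarrow 0.$$
\item Conversely, for every $A\in M_{n,m}(R)$ and every exact sequence
$$\cok(D)\overset{\theta}{\rightarrow} \cok(A)\rightarrow \cN\rightarrow 0,$$
there is a matrix $T=\left[\begin{smallmatrix} C & E\\ 0 & D \end{smallmatrix}\right]$ with $T\approx \diag(A, I_l)$ and $\cok(C)\cong \cN$.
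\end{enumerate}
\end{lemma}
\begin{proof}
(1). The map $v\mapsto (0, v)$ sends $\row(D)$ into $\row(T)$, so it induces a map $\cok(D)\rightarrow \cok(T)$. Factoring out the image kills the last $l$ generators of $\cok(T)$, which leaves $\cok(C)$.

(2). Lift $\theta$ to a map $R^l\rightarrow R^m$ with matrix $U$. Then $\row(DU)\subseteq \row(A)$, and $C=\left[\begin{smallmatrix} A\\ U \end{smallmatrix}\right]$ has cokernel isomorphic to $\cN$. We have
$$T:=\left[\begin{array}{c|c} A & 0\\ U & I_l\\ \hline 0 & D \end{array}\right]\approx \begin{bmatrix} A & 0\\ 0 & I_l\\ -DU & D \end{bmatrix}\approx \begin{bmatrix} A & 0\\ 0 & I_l \end{bmatrix}.$$
The first step is a block column operation, and the second discards rows which already lie in $\row(A)\oplus R^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
For a matrix $A$ with $m$ columns, put
$$\nu(A)=m[1]-[A] \qquad \mbox{and} \qquad \rho(A)=m[R]-[\cok(A)].$$
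Both functions are additive on diagonal sums and invariant under $\approx$. Moreover, $\nu$ vanishes on identity matrices and $\rho$ vanishes on zero matrices. For $T=\left[\begin{smallmatrix} C & E\\ 0 & D \end{smallmatrix}\right]$, the triangular step and Lemma~\ref{L-triangular}.(1) give, respectively,
\begin{align} \label{E-triangular}
\nu(T)\preceq \nu(C)+\nu(D) \qquad \mbox{and} \qquad \rho(C)+\rho(D)\preceq \rho(T).
\end{align}

We first construct $\Phi$. Given an exact sequence $\cok(D)\rightarrow \cok(A)\rightarrow \cN\rightarrow 0$, Lemma~\ref{L-triangular}.(2) and \eqref{E-triangular} yield
\begin{align} \label{E-subadditive}
\nu(A)=\nu(T)\preceq \nu(C)+\nu(D), \qquad \mbox{where } \cok(C)\cong \cN.
\end{align}
If $\cok(D)\cong \cok(A)$, we may take $\cN=0$. Then $C\approx I$, so $\nu(A)\preceq \nu(D)$, and by symmetry $\nu(A)=\nu(D)$. Thus $\cok(A)\mapsto \nu(A)$ is a well-defined additive function on isomorphism classes in $\sFPM(R)$. Now \eqref{E-subadditive} says exactly that this function is increasing for $\lesssim$. Hence it induces a positive homomorphism $\Phi$.

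Next we construct $\Psi$. By \eqref{E-triangular}, $\rho$ is increasing along triangular steps. Along a product step we have
$$\rho(XBY)\preceq \rho(BY)\preceq \rho\left(\begin{bmatrix} BY & B\\ 0 & 0 \end{bmatrix}\right)=\rho\left(\begin{bmatrix} 0 & 0\\ 0 & B \end{bmatrix}\right)=\rho(B).$$
Here the first inequality holds because $\cok(BY)$ is a quotient of $\cok(XBY)$, the second is \eqref{E-triangular} with $D$ a zero row, and the two block matrices differ by a block column operation and a permutation of rows. Hence $\rho$ induces a positive homomorphism $\Psi$.

Using the $1\times 1$ matrices $0$ and $1$, we get $\Phi([R])=\nu(0)=[1]$ and $\Psi([1])=\rho(1)=[R]$. Therefore
$$\Phi\Psi([A])=m[1]-\nu(A)=[A], \qquad \Psi\Phi([\cok(A)])=m[R]-\rho(A)=[\cok(A)],$$
so $\Psi=\Phi^{-1}$. Finally, $\Phi$ is natural because $S\otimes_R\cok(A)\cong \cok(f(A))$ for every unital ring homomorphism $f: R\rightarrow S$.
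\end{proof}

\begin{remark} \label{R-states}
Composing states with $\Phi$ and $\Psi$ recovers the correspondence between Sylvester matrix and module rank functions \cite[Theorem 4]{Malcolmson80}. Thus that result also follows from Lemma~\ref{L-triangular} alone.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Von Neumann regular rings} \label{S-regular}

In this section we prove \cite[Theorem 6.7]{HL}. Here $R$ is {\it von Neumann regular}, i.e. $a\in aRa$ for all $a\in R$.

\begin{theorem} \label{T-regular}
For von Neumann regular $R$, the map $\langle A\rangle\mapsto \langle \row(A)\rangle$ is a natural isomorphism
$$(\rW_\rM(R), \preceq_\rM, \langle 1\rangle)\rightarrow (\rV_\rM(R), \preceq_\rM, \langle R\rangle).$$
\end{theorem}

We use the standard fact that all the matrix rings $M_n(R)$ are again von Neumann regular \cite[Theorem 1.7]{Goodearl}. After padding with zeros, it gives for each $A\in M_{n,m}(R)$ some $A'\in M_{m,n}(R)$ with $AA'A=A$. Then $A'A$ is an idempotent with $\row(A'A)=\row(A)$. Hence $\row(A)$ is a direct summand of $R^m$, and $\cok(A)\cong \row(I_m-A'A)$. So, up to isomorphism, the modules $\row(A)$ are exactly the finitely presented modules, and they are projective.

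As in \cite[Lemma 6.10]{HL} and \cite[Lemma 3.3]{AABPV}, the point is that every triangular step is now a product step. Explicitly,
\begin{align} \label{E-regular}
\begin{bmatrix} C & 0\\ 0 & D \end{bmatrix}=\begin{bmatrix} CC' & 0\\ 0 & I \end{bmatrix}\begin{bmatrix} C & E\\ 0 & D \end{bmatrix}\begin{bmatrix} I & -C'E\\ 0 & I \end{bmatrix}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{T-regular}]
Suppose that $A\preceq_\rM B$. By \eqref{E-regular} we can write $A=XBY$. The map $v\mapsto vYA'A$ from $\row(B)$ to $\row(A)$ sends the rows of $XB$ to the rows of $A$, so it is onto. Thus $\row(A)\preceq_\rM \row(B)$.

Conversely, suppose that $\row(A)\preceq_\rM \row(B)$. In an exact sequence $\cN_1\rightarrow \cM\rightarrow \cN_2\rightarrow 0$ in $\sFPM(R)$ the surjection splits, so $\cM$ is a quotient of $\cN_1\oplus \cN_2$. It follows that there is a surjection $\row(B)\rightarrow \row(A)$. As $\row(B)$ is a direct summand of its ambient free module, this surjection is given by a matrix $Y$. Then $\row(A)=\row(BY)$, so $A=XBY$ for some $X$, and $A\preceq_\rM B$.

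Thus our map is well defined and is an order embedding. It is additive, sends $\langle 1\rangle$ to $\langle R\rangle$, and is onto by the discussion preceding the proof. It is natural because, $A'A$ being idempotent, $S\otimes_R\row(A'A)\cong \row(f(A'A))=\row(f(A))$ for every unital ring homomorphism $f: R\rightarrow S$.
\end{proof}

\begin{remark} \label{R-Cuntz}
Over a unital $C^*$-algebra, the familiar scaling trick is an approximate substitute for \eqref{E-regular}:
$$\begin{bmatrix} C & 0\\ 0 & D \end{bmatrix}=\lim_{\varepsilon\to 0^+}\begin{bmatrix} \varepsilon I & 0\\ 0 & I \end{bmatrix}\begin{bmatrix} C & E\\ 0 & D \end{bmatrix}\begin{bmatrix} \varepsilon^{-1}I & 0\\ 0 & I \end{bmatrix}.$$
Hence $A\preceq_\rM B$ implies that $A$ is a norm limit of matrices $X_jBY_j$, i.e. that $A$ is Cuntz subequivalent to $B$. This gives the order-preserving surjection from the matrix Malcolmson semigroup onto the Cuntz semigroup \cite[Lemma 5.1 and Proposition 5.2]{HL} without functional calculus.
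\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finitely generated modules} \label{S-fg}

In this section $R$ is again an arbitrary unital ring, and we use triangular presentations to prove \cite[Theorem 7.3]{HL}. The relation $\lesssim$ of Definition~\ref{D-Malcolmson} makes sense on the class $\sFGM(R)$ of finitely generated modules. Let $\preceq_\rM^{\rm fg}$ be its transitive closure there, and let $\rU_\rM(R)$ be the associated partially ordered monoid, with order-unit the class of $R$.

\begin{theorem} \label{T-fg}
For $\cM, \cN\in \sFPM(R)$, the relations $\cM\preceq_\rM^{\rm fg} \cN$ and $\cM\preceq_\rM \cN$ are equivalent. Thus the natural homomorphism $\rV_\rM(R)\rightarrow \rU_\rM(R)$ is an order embedding.
\end{theorem}
\begin{proof}
Clearly the second relation implies the first. For the converse, call a module {\it covered} if it is a quotient of some $\cP\in \sFPM(R)$ with $\cP\preceq_\rM \cN$. Then $\cN$ is covered, and if $\cM$ is covered then $\cM\preceq_\rM \cN$. So it suffices to take an exact sequence
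$$\cL_1\overset{\theta}{\rightarrow} \cL\rightarrow \cL_2\rightarrow 0$$
in $\sFGM(R)$ with $\cL_1\oplus \cL_2$ covered, and to show that $\cL$ is covered.

Choose surjections $\alpha: R^l\rightarrow \cL_1$ and $\beta: R^m\rightarrow \cL$. Let $\cK$ be the kernel of the surjection $R^m\oplus R^l\rightarrow \cL$ sending $(u, v)$ to $\beta(u)+\theta\alpha(v)$. Put $\cK_1=\ker \alpha$, and let $\cK_2=\beta^{-1}(\theta(\cL_1))$, which is the projection of $\cK$ to $R^m$. Then $0\oplus \cK_1\subseteq \cK$, and
$$\cL_2\oplus \cL_1\cong R^{m+l}/\cJ, \qquad \mbox{where } \cJ=\cK_2\oplus \cK_1.$$
By assumption there is a surjection $\cok(A)\rightarrow R^{m+l}/\cJ$ for some $A\in M(R)$ with $\cok(A)\preceq_\rM \cN$. Lifting it to a matrix $U$, we have
\begin{align} \label{E-finite}
\row(AU)\subseteq \cJ \qquad \mbox{and} \qquad \row(U)+\cJ=R^{m+l}.
\end{align}
Both conditions are witnessed by finitely many elements of $\cJ$. Hence we can choose a matrix $[\,C \;\; E\,]$ with rows in $\cK$ and a matrix $D$ with rows in $\cK_1$ such that \eqref{E-finite} still holds with $\row(C)\oplus \row(D)$ in place of $\cJ$. Then $U$ induces a surjection $\cok(A)\rightarrow \cok(C)\oplus \cok(D)$. For $T=\left[\begin{smallmatrix} C & E\\ 0 & D \end{smallmatrix}\right]$, Lemma~\ref{L-triangular}.(1) gives
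$$\cok(T)\lesssim \cok(C)\oplus \cok(D)\lesssim \cok(A)\preceq_\rM \cN.$$
All rows of $T$ lie in $\cK$, so $\cL$ is a quotient of $\cok(T)$. Therefore $\cL$ is covered.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
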